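\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}
\usepackage[a4paper, total={6in, 9.5in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator\SO{SO}
\DeclareMathOperator\U{U}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{im}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\cN{\mathcal{N}}
\def\w{\wedge}
\def\hk{\lrcorner}
\def\ph{\varphi}
\def\ep{\varepsilon}

\begin{document}

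\title{Pluripotential theory in higher degree:\\ Hodge decompositions and $dd^\phi$ lemmata for parallel forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be a parallel form on a compact Riemannian manifold. We study the Harvey--Lawson operator $dd^\phi$, extended to forms of any degree. If the holonomy is contained in $\U(m)$, $\SU(m)$, $\Sp(m)$, $G_2$ or $\Spin(7)$, we prove a Hodge decomposition and a global $dd^\phi$ lemma for every invariant $\phi$ and in every degree. This extends theorems of Pacini--Raffero and Dwivedi--Singhal, which concern functions. The key fact is that on these manifolds a homogeneous operator built from $d$, $d^*$ and invariant bundle maps is determined by its symbol.

For holonomy $\Sp(m)\Sp(1)$ and $\Spin(9)$ we obtain a decomposition with a finite-dimensional complement, and show that this complement cannot always be reduced to the harmonic forms. On symmetric spaces of higher rank even finite-dimensionality can fail. On functions, the decomposition holds for every nondegenerate parallel form, whatever the holonomy.
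\end{abstract}

\section{Introduction}\label{s:intro}

This paper determines how far the $\partial\bar\partial$ lemma extends from K\"ahler manifolds to other manifolds carrying a parallel form. Its starting point is the work of Pacini and Raffero \cite{PR} on the operator $dd^\phi$ of Harvey and Lawson \cite{HL}. They treat functions on torsion-free $G_2$ 7-manifolds and Calabi--Yau 6-manifolds, and ask for higher-degree analogues of the operator and of their decompositions \cite[Introduction, question (ii)]{PR}.

We answer this question for all the groups in Berger's list. The main results are Theorems \ref{thm:transfer}, \ref{thm:main} and \ref{thm:typeII}, summarized in Corollary \ref{cor:all}. Theorem \ref{thm:functions} treats functions for arbitrary holonomy, and Section \ref{s:counter} shows that the hypotheses cannot be dropped.

\paragraph{Hodge decompositions.}
Let $\phi$ be a parallel $k$-form on a compact manifold $M$. If it is nonzero, it is a calibration after rescaling. The Harvey--Lawson operator $f\mapsto d(\nabla f\hk\phi)$ extends to
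\[
dd^\phi:\Lambda^p(M)\to\Lambda^{p+k}(M),\qquad d^\phi\beta\coloneqq\sum_i(e_i\hk\phi)\w\nabla_{e_i}\beta .
\]
For a K\"ahler form this is $2i\partial\bar\partial$. We look for a linear differential operator $Q$ on $(p+k)$-forms such that
\begin{equation}\label{eq:H}
\ker(Q)=\im(dd^\phi)\oplus\cH^{p+k},
\end{equation}
where $\cH^{p+k}$ is the space of harmonic forms. This yields a global $dd^\phi$ lemma: a $d$-exact form is $dd^\phi$-exact if and only if it satisfies the local condition $Q\alpha=0$.

For $p=0$ the symbol of $dd^\phi$ is usually injective, and the proofs in \cite{PR} rely on this. For $p>0$ it is in general neither injective nor surjective. It is then not even clear that the image is closed, and conditions read off from the symbol could be spoiled by curvature terms.

\paragraph{Earlier work.}
Pacini and Raffero prove that, on a compact torsion-free $G_2$ manifold,
\begin{equation}\label{eq:PR}
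\big(\Lambda^3_1(M)\oplus\Lambda^3_{27}(M)\big)\cap\ker(d)\cap\ker(\pi_{14}d^*)=\im(dd^\ph)\oplus\cH^3_1\oplus\cH^3_{27}
\end{equation}
\cite[Theorem 5.12]{PR}, with an analogue for $\SU(3)$. Dwivedi and Singhal \cite{DS} prove the $\Spin(7)$ analogue. All three theorems have $p=0$.

The operator $d^\phi$ on forms is due to Verbitsky \cite{V2}. He shows that a form which is closed, $d^\phi$-closed and $d^\phi$-exact is $dd^\phi$-exact; the hypothesis of $d^\phi$-exactness is not a local one. The cohomology of $d^\phi$ was computed by Kawai, L\^e and Schwachh\"ofer \cite{KLS} for the $G_2$ and $\Spin(7)$ 4-forms, and by Chan, Karigiannis and Tsang \cite{CKT} for the $G_2$ 3-form. It is infinite-dimensional in the middle degrees.

We use the hyperk\"ahler identities \cite{V1,FKS} and the $G_2$ identities of Bryant and Harvey \cite{Br}. A deformation of the hyperk\"ahler identities to quaternion-K\"ahler manifolds appears in \cite{CLW}. Constructing $Q$ from a characteristic polynomial is an idea from the theory of constant coefficient operators of constant rank \cite{Ra}.

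\paragraph{Summary of results.}
We divide the holonomy groups into two lists:
\begin{center}
\begin{tabular}{ll}
type I: & $\SO(n)$ $(n\ge1)$, \ $\U(m)$, \ $\SU(m)$ $(m\ge 3)$, \ $\Sp(m)$, \ $G_2$, \ $\Spin(7)$;\\
type II: & $\Sp(m)\Sp(1)$ $(m\ge2)$, \ $\Spin(9)$.
\end{tabular}
\end{center}
By the Berger--Simons theorem, these include the restricted holonomy groups of all locally irreducible manifolds other than the locally symmetric spaces of rank at least two.

\begin{enumerate}[1.]
\item For type I, \eqref{eq:H} holds for every invariant $\phi$ and every $p$, with an explicit $Q$ (Theorem \ref{thm:main}). For products of such groups, hence on all compact Ricci-flat manifolds, it holds whenever the symbol of $dd^\phi$ has constant rank.
\item Behind this lies a general principle. For type I, any sequence of homogeneous operators built from $d$, $d^*$ and invariant bundle maps which is exact on symbols is a complex, and is exact up to harmonic forms (Theorem \ref{thm:transfer}).
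\item For type II, \eqref{eq:H} holds for every $\phi$ and $p$ with $\cH^{p+k}$ replaced by a finite-dimensional space spanned by eigenforms of the Laplacian (Theorem \ref{thm:typeII}).
\item For $p=0$, \eqref{eq:H} holds for every nondegenerate parallel form, with no assumption on the holonomy (Theorem \ref{thm:functions}).
\item For the $G_2$ and $\Spin(7)$ calibrations we give first order conditions in all degrees, and we show that the type condition in the lemma of \cite{PR} is redundant. For $\SU(3)$ and $p=1$, second order conditions are needed (Section \ref{s:explicit}).
\item No differential operator $Q$ satisfies \eqref{eq:H} on $\mathbb{HP}^m$ $(m\ge2)$ or $\mathbb{OP}^2$ in degree $p+k=\dim M-1$. On the group $\SU(3)$, and on a flat torus where the rank is not constant, there are degrees in which $\ker(Q)/\im(dd^\phi)$ is infinite-dimensional for every $Q$ vanishing on $\im(dd^\phi)$ (Section \ref{s:counter}).
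\end{enumerate}

\paragraph{Conclusions.}
The statement ``\eqref{eq:H} holds for all parallel forms in all degrees'' is thus false in general. Among the groups listed above, it is true for all compact manifolds with holonomy $G$ exactly when $G$ has type I. Two matters are left open. We do not compute the finite-dimensional complement for type II, and in general we do not determine the least possible order of $Q$.

\section{The operator $dd^\phi$ in all degrees}\label{s:operator}

\subsection{Conventions}
Manifolds are connected and Riemannian, of dimension $n$. Let $V=\R^n$ and let $\Lambda=\bigoplus\Lambda^p$ be its complexified exterior algebra. We write $\Lambda^p(M)$ for the smooth complex $p$-forms. The form $\phi$ is always real, so statements on real forms follow by taking real parts. Direct sums of spaces of forms are $L^2$-orthogonal.

Vectors and covectors are identified by the metric, extended complex bilinearly. Set $\ep(v)=v\w\cdot$ and $\iota(v)=v\hk\,\cdot$. In an orthonormal frame, $d=\sum\ep(e_i)\nabla_i$ and $d^*=-\sum\iota(e_i)\nabla_i$. Symbols are obtained by replacing $\nabla_j$ with $\sqrt{-1}\,\xi_j$, so that the Hodge Laplacian $\Delta$ has symbol $|\xi|^2$.

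We shall often use Chern's theorem \cite{Ch}: \emph{every parallel endomorphism of the bundle of forms commutes with $\Delta$.}

\subsection{Definition and symbol}
Let $\phi$ be a parallel $k$-form, $k\geq1$, and set $L_\phi=\phi\w\cdot$. The operator $d^\phi=\sum(e_i\hk\phi)\w\nabla_i$ of \cite{V2} is a graded derivation of degree $k-1$. Expanding $d^*(\phi\w\beta)$ gives
\begin{equation}\label{eq:dphi}
d^\phi=(-1)^kL_\phi d^*-d^*L_\phi .
\end{equation}
Hence $d^\phi$ commutes with $\Delta$, and $dd^\phi=L_\phi dd^*-dd^*L_\phi=(-1)^{k-1}d^\phi d$.

Given a unit covector $\xi$, we shall always write
\[
\phi=\xi\w\phi'+\phi'',\qquad \phi',\phi''\in\Lambda(\xi^\perp),
\]
so that $\phi'=\xi\hk\phi$. The symbol of $dd^\phi$ at $\xi$ is $\beta\mapsto-\xi\w\phi'\w\beta$. On $\Lambda^p$, its image is
\begin{equation}\label{eq:image}
\xi\w\phi'\w\Lambda^p(\xi^\perp).
\end{equation}

\subsection{The global $dd^\phi$ lemma for functions}
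Call $\phi$ \emph{nondegenerate} if $X\hk\phi\ne0$ for all real $X\neq0$. Call it \emph{isotropic} if $\phi\neq 0$ and $|X\hk\phi|^2=c|X|^2$ for a constant $c$; taking traces gives $c=\frac kn|\phi|^2$. If the holonomy is irreducible, every nonzero parallel form is isotropic.

\begin{thm}\label{thm:functions}
Let $\phi$ be a nondegenerate parallel $k$-form on a compact manifold $M$. Let $K$ be the space of closed $k$-forms $\alpha$ such that $d^*\alpha=X\hk\phi$ for a closed $1$-form $X$. Then
\[
K=dd^\phi(\Lambda^0(M))\oplus\cH^k .
\]
If $\phi$ is isotropic and $\Pi$ is the pointwise orthogonal projection onto $\C\phi$, then
\[
K=\Big\{\alpha\in\Lambda^k(M):\ d\alpha=0,\ \ d^*\big(\alpha-\tfrac nk\Pi\alpha\big)=0\Big\}.
\]
\end{thm}

Since $X$ is determined algebraically by $d^*\alpha$, the space $K$ is always cut out by differential conditions of order at most two.

\begin{proof}
The form $d^\phi f=-d^*(f\phi)$ is coexact, so
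\begin{equation}\label{eq:fun}
d^*dd^\phi f=\Delta d^\phi f=d^\phi\Delta f=\nabla(\Delta f)\hk\phi .
\end{equation}
Thus $K$ contains both summands. They are orthogonal because $dd^\phi f$ is exact.

Conversely let $\alpha\in K$, and write $X=d\Delta f+\theta$ with $\theta$ harmonic. By \eqref{eq:fun}, $d^*(\alpha-dd^\phi f)=\theta\hk\phi$. The left side is coexact and the right side is harmonic by Chern's theorem, so both vanish. Hence $\alpha-dd^\phi f$ is harmonic.

Now let $\phi$ be isotropic. From $dd^\phi f=\sum\nabla^2_{ij}f\ e_i\w(e_j\hk\phi)$ we get $\frac nk\Pi(dd^\phi f)=-(\Delta f)\phi$. By \eqref{eq:fun}, this form has the same codifferential as $dd^\phi f$. Also, $\Pi$ preserves harmonic forms. So all elements of $K$ satisfy the two first order equations. Conversely, the second equation gives $d^*\alpha=d^*(u\phi)=-\nabla u\hk\phi$ for a function $u$, so every solution of the two equations lies in $K$.
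\end{proof}

\section{Geometrically defined operators}\label{s:algebra}

Let $G\subseteq\SO(n)$ be a compact connected group. By a \emph{$G$-manifold} we mean a manifold with a torsion-free $G$-structure; its holonomy may be smaller than $G$. In this section and the next, $M$ need not be compact.

\subsection{The algebra $\A$}

\begin{definition}
Let $M$ be a $G$-manifold. Set $\A_0\coloneqq\End_G(\Lambda)$, acting on forms by parallel bundle maps, and $D\coloneqq d+d^*$. Let $\A_r$ be the span of the operators
\[
c_0Dc_1D\cdots Dc_r,\qquad c_i\in\A_0 .
\]
Its elements are said to have \emph{weight} $r$. Set $\A\coloneqq\sum_r\A_r$.
\end{definition}

Each $\A_r$ is finite-dimensional and closed under formal adjoints. The projections $\pi_p$ onto $\Lambda^p$ lie in $\A_0$, so $d,d^*\in\A_1$. By \eqref{eq:dphi}, $d^\phi\in\A_1$ for every $G$-invariant $\phi$. By Chern's theorem, $\Delta=D^2$ is central in $\A$.

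An operator $A\in\A_r$ has the form $a\circ\nabla^r$ with $a$ a $G$-invariant tensor. We denote by $\sigma(A)$ its symbol of order $r$. It is a $G$-equivariant polynomial map $V\to\End(\Lambda)$, homogeneous of degree $r$. If $G$ is transitive on the unit sphere, as are the groups of types I and II for $n\geq2$, it is determined by its value at one unit covector.

If $\sigma(A)=0$, the Ricci identities only show that $A$ is a lower order operator involving the curvature. We shall prove that for type I it vanishes.

\subsection{Finiteness and symbols}

\begin{definition}
We say that $\A$ is \emph{nilpotent modulo $\Delta$} if $\A_{r_0}\subseteq\Delta\A_{r_0-2}$ for some $r_0\ge2$. For operators of weight $r$, the sign $\equiv$ will denote equality modulo $\Delta\A_{r-2}$.
\end{definition}

\begin{prop}\label{prop:nil}
Assume $\A$ is nilpotent modulo $\Delta$. Then $\A$ is a finitely generated $\C[\Delta]$-module, and $\sigma$ is injective on each $\A_r$.
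\end{prop}

\begin{proof}
Since $\A_{r+1}=\A_1\A_r$ and $\Delta$ is central, $\A_r\subseteq\Delta\A_{r-2}$ for all $r\ge r_0$. Hence any $A\in\A_r$ can be written as $\Delta^jA'$, with $A'$ of weight $r-2j<r_0$. This proves finite generation. As $\Delta$ is elliptic, it also shows that \emph{a nonzero operator of weight $r$ has order greater than $r-r_0$.}

Let $A\in\A_r$ with $\sigma(A)=0$; we may assume $r\geq1$. Then $B=A^*A$ has weight $2r$ and order at most $2r-2$. So $B^l$ has weight $2rl$ and order at most $2rl-2l$, and therefore vanishes when $2l\ge r_0$. On compactly supported forms $B$ is symmetric, so $\ker B^l=\ker B=\ker A$. Thus $A=0$.
\end{proof}

The following description will help to check nilpotency. Choose one irreducible summand of $\Lambda$ in each isomorphism class, and call these the \emph{vertices}. An \emph{arrow} is an element of $\A_1$ from one vertex to another, and a \emph{path} is a composition of arrows. Decomposing the identity of $\Lambda$, we see that $\A_r$ is spanned by paths of length $r$, composed on both sides with elements of $\A_0$. It thus suffices to show that all paths of some fixed length are $\equiv0$.

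\section{The algebra $\A$ for special holonomy}\label{s:groups}

\subsection{K\"ahler, hyperk\"ahler and quaternion-K\"ahler manifolds}

Let $G$ be $\U(m)$, $\Sp(m)$ or $\Sp(m)\Sp(1)$. Set $\mathbb F=\C$ and $G'=\U(m)$ in the first case, and $\mathbb F=\mathbb H$ and $G'=\Sp(m)$ in the other two. Then $\mathbb F$ acts on $V$, commuting with $G'$.

In the first two cases put $S=M$ and $X_a=0$. In the third, let $S\to M$ be the $\SO(3)$-bundle of admissible triples $(I_1,I_2,I_3)$ of almost complex structures, with the Levi-Civita connection and fundamental vertical fields $X_1,X_2,X_3$. We work with sections of the pullback of the bundle of forms to $S$. Here $\nabla_i$ is the covariant derivative along the horizontal lift of $e_i$, and $X_a$ differentiates along the fibres. The forms on $M$ are the sections killed by all $X_a$.

The pullback of $TM$ carries a tautological action of $\mathbb F$, parallel in horizontal directions. So the algebra $\cC\coloneqq\End_{G'}(\Lambda)\supseteq\A_0$ acts on our sections, as do the operators
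\[
d_u\coloneqq\sum\ep(ue_i)\nabla_i,\qquad \delta_u\coloneqq-\sum\iota(ue_i)\nabla_i,\qquad u\in\mathbb F .
\]
Let $\cQ$ be their span. On forms on $M$ we have $d_1=d$ and $\delta_1=d^*$.

By the first fundamental theorem of invariant theory \cite{Ho}, the unital algebra $\cC$ is generated by the operators $\sum\ep(ue_i)\ep(e_i)$, $\sum\ep(ue_i)\iota(e_i)$ and $\sum\iota(ue_i)\iota(e_i)$, for $u\in\mathbb F$. Their commutators with $\cQ$ lie in $\cQ$. Moreover, $X_a$ commutes with $\nabla_i$, and $X_aI_b$ is a constant linear combination of $I_1,I_2,I_3$. Hence
\begin{equation}\label{eq:move}
\cQ\,\cC\subseteq\cC\cQ,\qquad [X_a,\cC]\subseteq\cC,\qquad [X_a,\cQ]\subseteq\cQ .
\end{equation}
Set $\cN=0$ in the first two cases and $\cN=\cC+\sum_a\cC X_a$ in the third. Then $\cC\cN\cC\subseteq\cN$. When $\cN=0$, the next lemma gives the usual K\"ahler and hyperk\"ahler identities.

\begin{lem}\label{lem:cliff}
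Let $\Box\coloneqq\{d_1,\delta_1\}$, where braces denote anticommutators. Modulo $\cN$,
\[
\{d_u,d_v\}=0,\qquad\{\delta_u,\delta_v\}=0,\qquad\{d_u,\delta_v\}=\langle u,v\rangle\,\Box .
\]
\end{lem}

\begin{proof}
We first check that $d_1^2\in\cN$; only the third case needs an argument. The Riemann tensor does not contribute to $d_1^2$, by the first Bianchi identity. What remains comes from the vertical part of the brackets of horizontal lifts, that is, from the curvature of $S$. This curvature is a constant multiple of the triple $(\omega_1,\omega_2,\omega_3)$ of fundamental 2-forms \cite[Chapter 14]{Be}. So $d_1^2$ is a constant multiple of $\sum_a\omega_a\w X_a\in\cN$.

A unit $u\in\mathbb F$ induces an automorphism of $\Lambda$ which lies in $\cC$ and conjugates $d_1,\delta_1$ into $d_u,\delta_u$. Hence $d_u^2\in\cN$ for all $u$.

For an imaginary unit $I$, set $Y=\frac12\sum\iota(Ie_i)\iota(e_i)\in\cC$. Then $[Y,d_u]=-\delta_{Iu}$ and $[Y,\delta_u]=0$. Commuting $Y$ with $d_u^2$ once and twice gives $\{d_u,\delta_{Iu}\}\in\cN$ and $\delta_{Iu}^2\in\cN$. The first two identities follow by polarization. The bilinear map $(u,v)\mapsto\{d_u,\delta_v\}$ vanishes modulo $\cN$ on all orthogonal pairs, so it is a multiple of the inner product. This is the third identity.
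\end{proof}

\begin{prop}\label{prop:kahler}
For $G=\U(m)$ we have $\A_5\subseteq\Delta\A_3$, and for $G=\Sp(m)$ we have $\A_9\subseteq\Delta\A_7$. For $G=\Sp(m)\Sp(1)$, the $\C[\Delta]$-module $\A$ is finitely generated.
\end{prop}

\begin{proof}
Let $q_j$ be the operators $d_u\pm\delta_u$, where $u$ runs over an orthonormal basis of $\mathbb F$. They span $\cQ$, and there are $4$ or $8$ of them. Modulo $\cN$ they anticommute and have square $\pm\Box$.

In the first two cases $\cC=\A_0$, $\cQ\subseteq\A_1$ and $\Box=\Delta$. By \eqref{eq:move}, $\A_r=\A_0\cQ^r$. A product of more than $4$, respectively $8$, of the $q_j$ has a repeated factor, so it is $\equiv0$.

In the third case let $\mathcal U_r$ be the span of all words in $\cC$, $\cQ$ and the $X_a$ with at most $r$ factors from $\cQ$. We claim that, restricted to forms on $M$, it lies in
\[
\mathcal M\coloneqq\sum_J\cC\,q_J\,\C[\Delta],
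\]
where $q_J$ runs over the $2^8$ ordered products of distinct $q_j$. Using \eqref{eq:move}, move the factors in $\cC$ to the left and the $X_a$ to the right, where they act as zero. We are left with products of at most $r$ of the $q_j$. Modulo $\mathcal U_{r-1}$, such a product can be reordered up to sign, and each square can be moved to the right and replaced by $\pm\Box$. Since $\Box=\Delta$ on forms on $M$, the claim follows by induction on $r$.

Thus $\A$ is a submodule of the finitely generated right $\C[\Delta]$-module $\mathcal M$. As $\C[\Delta]$ is Noetherian, $\A$ is finitely generated.
\end{proof}

\subsection{Calabi--Yau manifolds}

\begin{prop}\label{prop:CY}
For $G=\SU(m)$, $m\ge3$, we have $\A_{13}\subseteq\Delta\A_{11}$.
\end{prop}

\begin{proof}
Let $\A'\subseteq\A$ be the algebra of the underlying $\U(m)$-structure. Let $e$ be the projection onto the sum $E$ of all the spaces $\Lambda^{p,0}$ and $\Lambda^{0,q}$, and set $\mathcal B=e\A_0e$.

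\emph{Step 1.} The $\U(m)$-irreducible summands of $\Lambda$ are copies of the spaces of primitive $(p,q)$-forms. Up to duality, their highest weights are $(1^p,0^{m-p-q},(-1)^q)$. They remain irreducible under $\SU(m)$, and two of them become isomorphic only if their weights differ by a multiple of $(1,\dots,1)$. Thus the new isomorphisms involve only summands with $pq=0$, and so
\[
\A_0=\A'_0+\A'_0\,\mathcal B\,\A'_0 .
\]
Hence $\A_r$ is spanned by $\A'_r$ and by words
\[
a_0\,\big[b_1(ea_1e)b_2\cdots(ea_{l-1}e)b_l\big]\,a_l,\qquad a_i\in\A',\quad b_i\in\mathcal B .
\]
By Proposition \ref{prop:kahler}, such a word is $\equiv0$ if $a_0$ or $a_l$ has weight at least $5$. It suffices to prove the same for the factor in square brackets.

\emph{Step 2.} Let $L$ be the Lefschetz operator. By the K\"ahler identities, $\A'_r$ is spanned by the monomials of weight $r$ of the form
\[
\Delta^j\,L^a\,\partial^{b}\,\bar\partial^{b'}\,h\,(\partial^*)^{c}\,(\bar\partial^*)^{c'}\,(L^*)^{a'},\qquad b,b',c,c'\in\{0,1\},
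\]
where $h$ multiplies each $\Lambda^{p,q}$ by a constant. We have $eL=e\partial\bar\partial=0$ and $L^*e=\partial^*\bar\partial^*e=0$, and $h,\partial^*,\bar\partial^*$ preserve the sections of $E$. So $e\A'e$ is generated by $\Delta$, by $\mathcal B\cap\A'_0$, by $\partial,\partial^*$ acting on $\Lambda^{*,0}$, and by $\bar\partial,\bar\partial^*$ acting on $\Lambda^{0,*}$.

\emph{Step 3.} Contraction with the antiholomorphic volume form gives parallel isomorphisms $\Lambda^{p,0}\cong\Lambda^{0,m-p}$. They turn $\partial,\partial^*$ into multiples of $\bar\partial^*,\bar\partial$. We are thus reduced to paths with vertices $\Lambda^{0,q}$, $q\in\mathbb Z/m$, and arrows $x=\bar\partial$ and $y=\bar\partial^*$. Here $\Lambda^{0,m}$ is identified with $\Lambda^{0,0}$.

At a vertex $q\ne0$ we have $xy+yx=\frac12\Delta$. At the vertex $0$ we have $xy=yx=\frac12\Delta$. In both cases $xy\equiv-yx$, so every path is $\equiv\pm x^ay^b$. Finally, $x^2$ and $y^2$ vanish unless their middle vertex is $0$, so $x^3=y^3=0$. Hence all paths of length at least $5$ are $\equiv0$.
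\end{proof}

\subsection{Torsion-free $G_2$ 7-manifolds}

Here there are four vertices, labelled by their dimensions $1,7,14,27$. By \cite[Table 1]{Br}, reproduced in \cite[Proposition 5.4]{PR}, the arrows are spanned by the operators
\[
d^1_7,\quad d^7_7,\quad d^7_{14},\quad d^7_{27},\quad d^{14}_{27},\quad d^{27}_{27}
\]
and their adjoints $d^q_p=(d^p_q)^*$, where $d^p_q$ goes from $p$ to $q$. We need the following identities from \cite[Tables 2 and 3]{Br}; see also \cite{CKT}. They are obtained by expanding $d^2=0$ and $\Delta=dd^*+d^*d$.
\begin{align*}
d^7_1d^1_7&=\Delta, & d^7_7d^1_7&=0,\\
(d^7_7)^2&=\Delta-d^1_7d^7_1, & d^{14}_7d^7_{14}&=\tfrac23(d^7_7)^2,\\
d^{27}_7d^7_{27}&=(d^7_7)^2+\tfrac{12}7d^1_7d^7_1, & d^{27}_{14}d^7_{27}&=-\tfrac12d^7_{14}d^7_7,\\
d^{27}_{27}d^7_{27}&=\tfrac12d^7_{27}d^7_7, & d^{27}_{14}d^{14}_{27}&=\Delta-\tfrac54d^7_{14}d^{14}_7,\\
d^{27}_{27}d^{14}_{27}&=-\tfrac14d^7_{27}d^{14}_7, & (d^{27}_{27})^2&=\Delta-\tfrac7{12}d^7_{27}d^{27}_7-d^{14}_{27}d^{27}_{14}.
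\end{align*}

\begin{prop}\label{prop:G2}
For $G=G_2$ we have $\A_8\subseteq\Delta\A_6$.
\end{prop}

\begin{proof}
The left sides above, together with their adjoints, are exactly the paths $p\to q\to r$ with $q\ge p$ and $q\ge r$. Modulo $\Delta$, each is a combination of paths from $p$ to $r$ with a smaller middle vertex.

By induction on the sum of the vertices, every path is therefore $\equiv$ a combination of paths in which each interior vertex is smaller than at least one of its neighbours. The vertices of such a path strictly decrease, repeat at most once, and then strictly increase. So its length is at most $7$.
\end{proof}

\subsection{Torsion-free $\Spin(7)$ 8-manifolds}

We use two standard facts \cite{Al,Sa}: the space $\mathcal K$ of algebraic curvature tensors with values in $\mathfrak{spin}(7)$ is an irreducible $\Spin(7)$-module, and its elements are Ricci-flat. The next lemma replaces explicit second order identities such as those in \cite{DS}.

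\begin{lem}\label{lem:two}
For $G=\Spin(7)$, the map $\sigma$ is injective on $\A_2$.
\end{lem}

\begin{proof}
Let $A=a\circ\nabla^2$ have zero symbol. By the Ricci identity, $A$ is the bundle map $b(R)$, where $R$ is the curvature and $b:\mathcal K\to\End(\Lambda)$ is linear and equivariant. The first order part of $[\Delta,A]=0$ gives $b(\nabla R)=0$. If $b=0$ we are done. Otherwise $b$ is injective, so $\nabla R=0$. A Ricci-flat locally symmetric space is flat, so again $A=0$.
\end{proof}

\begin{prop}\label{prop:Spin7}
For $G=\Spin(7)$ we have $\A_5\subseteq\Delta\A_3$.
\end{prop}

\begin{proof}
The vertices are $1,7,21,27,35$, which occur in even degrees, and $8,48$, which occur in odd degrees. Every arrow changes the parity. The stabilizer of a unit covector $\xi$ is $G_2$. Under this group, the vertices $1,7,27$ remain irreducible, while
\[
8=1\oplus7,\qquad 48=7\oplus14\oplus27 .
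\]

There are arrows $1\to8$, $7\to8$, $7\to48$ and $27\to48$ with nonzero symbol. For the first two, take $d$ on functions and $d^*$ on $\Lambda^2_7$. For the last, note that $D$ has injective symbol and that $\Hom_{G_2}(27,8)=0$. For the third, take the $\Lambda^3_{48}$-component of $d$ on $\Lambda^2_7$. If its symbol vanished, then for real $\beta\in\Lambda^2_7$ and any $\xi\neq0$ we would have $\xi\w\beta=X\hk\Phi$ for some $X$, where $\Phi$ is the Cayley form. For $X\neq0$ the form $X\hk\Phi$ is a $G_2$ form on $X^\perp$, which has no linear factor. So $\xi\w\beta=0$ for all $\xi$, which forces $\beta=0$.

At $\xi$, the symbols of these four arrows are $G_2$-embeddings. By Schur's lemma, for $W,W'\in\{8,48\}$ the space $\Hom_{G_2}(W,W')$ is spanned by the symbols of paths $W\to U\to W'$ with $U\in\{1,7,27\}$, together with the identity if $W=W'$. By Lemma \ref{lem:two}, every path of length two between odd vertices is therefore $\equiv$ a combination of paths through $1$, $7$ or $27$.

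Next, a path of length two between vertices in $\{1,7,27\}$ has zero or scalar symbol, again by Schur's lemma. By Lemma \ref{lem:two} it is $\equiv0$.

A path of length $5$ contains a subpath of length $4$ which starts at an odd vertex. Modulo $\Delta$, we may replace both of its even vertices by vertices in $\{1,7,27\}$. The two arrows between them then give $0$.
\end{proof}

\subsection{The remaining groups and products}

\begin{thm}\label{thm:symbol}
Let $M$ be a $G$-manifold.
\begin{enumerate}[1.]
\item If $G$ has type I or II, then $\A$ is a finitely generated $\C[\Delta]$-module.
\item If $G=G_1\times\dots\times G_s$ is a product of groups of type I, acting factorwise on $V=V_1\oplus\dots\oplus V_s$, then every $A\in\A_r$ with $\sigma(A)=0$ vanishes.
\end{enumerate}
\end{thm}

\begin{proof}
For $G=\SO(n)$, the algebra $\A_0$ is spanned by the maps $\pi_p$ and $\star\pi_p$. So $\A_r$ is spanned by elements of $\A_0$ times words in $d,d^*$, and $\A_3\subseteq\Delta\A_1$. Together with Propositions \ref{prop:nil}, \ref{prop:kahler}, \ref{prop:CY}, \ref{prop:G2} and \ref{prop:Spin7}, this proves 1.\ except for $\Spin(9)$, and it proves 2.\ for $s=1$.

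For $G=\Spin(9)$, the curvature is parallel and $G$-invariant \cite{Al,BG}. Let $\mathcal D_r$ be the finite-dimensional space of operators $\sum_{j\le r}a_j\circ\nabla^j$ with $G$-invariant $a_j$. By the Ricci identities, an element of $\mathcal D_r$ whose symbol of order $r$ vanishes lies in $\mathcal D_{r-1}$. Let $\Sigma_r\subseteq\End(\Lambda)$ be the space of values of these symbols at a fixed unit covector. Composing with $\Delta$ shows that $\Sigma_{r-2}\subseteq\Sigma_r$, so equality holds for large $r$. Since $G$ is transitive on the sphere, $\mathcal D_r=\Delta\mathcal D_{r-2}+\mathcal D_{r-1}$ for large $r$. Thus $\bigcup\mathcal D_r$ is finitely generated, and so is its submodule $\A$.

It remains to show that the property in 2.\ passes from two groups $G',G''$ to their product. It is a local property, so we may assume $M=M'\times M''$, with corresponding algebras $\A',\A''$. Then $\A_0=\A'_0\otimes\A''_0$ and $D=D'\otimes1+(-1)^{\deg}\otimes D''$. Hence $A=\sum_{i+j=r}A_{ij}$ with $A_{ij}\in\A'_i\otimes\A''_j$. The symbols of the $A_{ij}$ have different bidegrees in $(\xi',\xi'')$, so they vanish separately. A tensor product of injective maps is injective, so all $A_{ij}$ vanish.
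\end{proof}

\section{Hodge decompositions}\label{s:hodge}

From now on $M$ is compact. The algebra $\A$ preserves each eigenspace of $\Delta$. Operators of positive weight kill harmonic forms. So do their adjoints, hence their images are orthogonal to the harmonic forms.

\subsection{From symbols to forms}

\begin{lem}\label{lem:central}
Let $G$ be a product of groups of type I. Every $G$-invariant homogeneous polynomial $z$ on $V$ is the symbol of a central operator $Z\in\A$ of weight $\deg z$. The $\lambda$-eigenspace of $\Delta$ is a sum of subspaces on each of which all these operators act as the scalars $z(\xi)$, for some real $\xi$ with $|\xi|^2=\lambda$.
\end{lem}

\begin{proof}
The invariant polynomials are generated by $|\xi_j|^2$ for the factors with $\dim V_j\ge2$, and by the coordinate $\xi_j$ for those with $\dim V_j=1$. In the first case, let $d_j\in\A_1$ be the component of $d$ which raises the degree in $V_j$. The nonnegative operator $d_jd_j^*+d_j^*d_j$ has symbol $|\xi_j|^2$. In the second case, let $v$ be a parallel unit field spanning $V_j$. The self-adjoint operator $-\sqrt{-1}\,\nabla_v=-\sqrt{-1}\,\{d,\iota(v)\}$ has symbol $\xi_j$.

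These symbols are scalar, so the operators are central by Theorem \ref{thm:symbol}. By the same theorem, $|\xi|^2$ corresponds to $\Delta$. Now diagonalize them simultaneously.
\end{proof}

For a $G$-invariant subspace $E\subseteq\Lambda$, let $\Gamma(E)$ denote the sections of the corresponding bundle and $\cH(E)$ the harmonic ones.

\begin{thm}\label{thm:transfer}
Let $G$ be a product of groups of type I and let $M$ be a compact $G$-manifold. Let $E\subseteq\Lambda$ be $G$-invariant. Let $P\in\A_r$ and $Q_j\in\A_{s_j}$, $1\leq j\leq t$, have positive weights. Assume that
\[
\im\sigma(P)(\xi)=E\cap\bigcap_j\ker\sigma(Q_j)(\xi)\qquad\text{for all real }\xi\ne0 .
\]
Then
\[
\Gamma(E)\cap\bigcap_j\ker(Q_j)=\im(P)\oplus\cH(E).
\]
\end{thm}

\begin{proof}
Let $Q_0$ be the projection onto $E^\perp$ and set $s_0=0$. For all $j\ge0$ we have $\sigma(Q_jP)=0$, so $Q_jP=0$ by Theorem \ref{thm:symbol}. This proves the inclusion $\supseteq$.

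Choose $N$ larger than $r$ and all the $s_j$, and set
\[
T\coloneqq\Delta^{N-r}PP^*+\sum_{j\ge0}\Delta^{N-s_j}Q_j^*Q_j\in\A_{2N}.
\]
This operator is self-adjoint. By hypothesis its symbol is positive definite for $\xi\ne0$, so it is elliptic.

We claim that $\ker(T)$ is the space of harmonic forms. Let $\sum_{i=0}^lz_i(\xi)\tau^{l-i}$ be the characteristic polynomial of $\sigma(T)(\xi)$. Each $z_i$ is invariant and homogeneous of degree $2Ni$, and $z_l(\xi)\ne0$ for $\xi\neq0$. Let $Z_i$ be the operators given by Lemma \ref{lem:central}. By the Cayley--Hamilton theorem and Theorem \ref{thm:symbol},
\[
\sum_{i=0}^lZ_i\,T^{l-i}=0 .
\]
So $T\alpha=0$ implies $Z_l\alpha=0$. By Lemma \ref{lem:central}, $Z_l$ is invertible on each eigenspace of $\Delta$ with $\lambda>0$. Hence $\alpha$ is harmonic, which proves the claim.

Now let $Q_j\alpha=0$ for all $j\geq0$. By ellipticity, $\alpha=h+T\gamma$ with $h$ harmonic. Thus
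\[
\alpha=h+P\beta+\rho,\qquad \beta=P^*\Delta^{N-r}\gamma,\qquad \rho=\sum_{j\geq0}Q_j^*Q_j\Delta^{N-s_j}\gamma .
\]
The form $\rho$ is orthogonal to $\alpha$ and to $P\beta$, because both are killed by all the $Q_j$. It is orthogonal to $h$ because it lies in $\im(\Delta)$. So $\rho=0$, and $h=\alpha-P\beta\in\cH(E)$.
\end{proof}

\subsection{The global $dd^\phi$ lemma}

\begin{thm}\label{thm:main}
Let $M$ be a compact $G$-manifold, let $\phi$ be a $G$-invariant $k$-form and let $p\ge0$.
\begin{enumerate}[1.]
\item Assume $G$ has type I. Let $\mu_1,\dots,\mu_l$ be the distinct nonzero eigenvalues of $L_{\phi'}L_{\phi'}^*$ on $\Lambda^{p+k-1}(\xi^\perp)$, for a unit covector $\xi$. Set
\[
Q\coloneqq\Big(d,\ \ d^*\prod_{j=1}^l\big(d^\phi(d^\phi)^*-\mu_j\Delta\big)\Big),\qquad K\coloneqq\ker(Q)\cap\Lambda^{p+k}(M).
\]
Then
\[
K=dd^\phi(\Lambda^p(M))\oplus\cH^{p+k}.
\]
\item Assume $G$ is a product of groups of type I, and that the rank of $\beta\mapsto\xi\w(\xi\hk\phi)\w\beta$ on $\Lambda^p$ is the same for all real $\xi\ne0$. Then the same decomposition holds for some $Q\in\A$, whose expression depends only on $G$, $\phi$ and $p$.
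\end{enumerate}
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:transfer} with $P=dd^\phi\pi_p$ and $E=\Lambda^{p+k}$.

1. By transitivity, the $\mu_j$ do not depend on $\xi$. The kernel of $\sigma(d)(\xi)$ in $E$ consists of the forms $\xi\w\gamma$ with $\gamma\in\Lambda^{p+k-1}(\xi^\perp)$. Up to a nonzero factor, the symbol of the second operator sends $\xi\w\gamma$ to $\prod_j(L_{\phi'}L_{\phi'}^*-\mu_j)\gamma$. This vanishes exactly when $\gamma\in\im(L_{\phi'})$. So the common kernel is the space \eqref{eq:image}.

2. Let $\varrho$ be the rank. The characteristic polynomial of $\sigma(PP^*)(\xi)$ on $E$ is a power of $\tau$ times $\sum_{i=0}^\varrho z_i(\xi)\tau^{\varrho-i}$. Here $z_i$ is invariant of degree $4i$, and $z_\varrho(\xi)\ne0$ for $\xi\ne0$. Using Lemma \ref{lem:central}, set
\[
Q\coloneqq\Delta\sum_{i=0}^\varrho Z_i\,(PP^*)^{\varrho-i}.
\]
The map $\sigma(PP^*)(\xi)$ is Hermitian. The symbol of $Q$ vanishes on its image, and is the nonzero scalar $|\xi|^2z_\varrho(\xi)$ on its kernel. Hence $E\cap\ker\sigma(Q)(\xi)=\im\sigma(P)(\xi)$.
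\end{proof}

\begin{cor}[Global $dd^\phi$ lemma]\label{cor:lemma}
In the setting of Theorem \ref{thm:main}, a $(p+k)$-form $\alpha$ is $dd^\phi$-exact if and only if it is $d$-exact and $Q\alpha=0$.
\end{cor}

\begin{proof}
Exact forms are orthogonal to $\cH^{p+k}$.
\end{proof}

\begin{remark}
Constant rank is necessary for the existence of an exact symbol sequence. Indeed, the rank of $\sigma(P)$ is lower semicontinuous, while $\dim\ker\sigma(Q)$ is upper semicontinuous. Example \ref{ex:torus} shows that without this hypothesis the conclusion can fail for every $Q$.
\end{remark}

\subsection{Holonomy $\Sp(m)\Sp(1)$ and $\Spin(9)$}

\begin{thm}\label{thm:typeII}
Let $G$ have type I or II, let $M$ be a compact $G$-manifold and let $P\in\A$. Then $\Lambda(M)=\im(P)\oplus\ker(P^*)$. Moreover there is a polynomial $Q$ in $\Delta$ and $PP^*$ such that
\[
\ker(Q)=\im(P)\oplus F,
\]
where $F$ is spanned by finitely many eigenforms of $\Delta$.
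\end{thm}

\begin{proof}
Set $B=PP^*$. By Theorem \ref{thm:symbol}, the powers $B,B^2,\dots$ are linearly dependent over $\C[\Delta]$. So $B^lQ=0$ for some $l\ge1$ and some
\[
Q=a_0(\Delta)+a_1(\Delta)B+\dots+a_t(\Delta)B^t,\qquad a_0\ne0 .
\]
Since $\ker B^l=\ker B=\ker P^*$, we get $P^*Q=0$ and $QB=BQ=0$. On each eigenspace of $\Delta$, the operators $B$ and $P$ have the same image. Thus $QP$ kills all eigenforms, and so $QP=0$.

The space $F_0=\ker a_0(\Delta)$ is a finite sum of eigenspaces. It is preserved by $P$ and $P^*$, so it lies in $\im(P)+\ker(P^*)$. Any smooth form orthogonal to $F_0$ can be written as
\[
a_0(\Delta)\gamma=Q\gamma-\sum_{i\ge1}B^ia_i(\Delta)\gamma\in\ker(P^*)+\im(P).
\]
This proves the first splitting. Intersecting it with $\ker(Q)$ gives the second, with $F=\ker(Q)\cap\ker(P^*)$. On $\ker(P^*)$ we have $Q=a_0(\Delta)$, so $F\subseteq F_0$. Finally, $F$ is preserved by $\Delta$.
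\end{proof}

\begin{remark}
For $P=d^\phi$, the first splitting is the property called regularity in \cite{KLS}, where it is proved for the $G_2$ and $\Spin(7)$ 4-forms.
\end{remark}

We can now state the results without choosing a $G$-structure.

\begin{cor}\label{cor:all}
Let $\phi$ be a parallel $k$-form on a compact manifold $M$, and let $p\ge0$. Assume one of the following.
\begin{enumerate}[(i)]
\item $M$ is locally irreducible, and is not locally symmetric of rank at least two.
\item $M$ is Ricci-flat, and the symbol of $dd^\phi$ on $p$-forms has constant rank.
\end{enumerate}
Then there is a differential operator $Q$ on $\Lambda^{p+k}(M)$ such that
\[
\ker(Q)=dd^\phi(\Lambda^p(M))\oplus F,\qquad\dim F<\infty .
\]
Unless the restricted holonomy group has type II, one can take $F=\cH^{p+k}$.
\end{cor}

\begin{proof}
We use the Berger--Simons theorem and the Cheeger--Gromoll theorem \cite[Chapters 6 and 10]{Be}. If $M$ is Ricci-flat, a finite cover is the product of a flat torus and of simply connected irreducible Ricci-flat manifolds. Its holonomy group is then a product of groups of type I, with a single factor in case (i). Otherwise the restricted holonomy group is $\SO(n)$, $\U(m)$ or of type II, and has finite index in its normalizer in $\mathrm O(n)$. In all cases, a finite normal cover $M'$ has holonomy group equal to the restricted one.

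Apply Theorem \ref{thm:main} or \ref{thm:typeII} to $P=dd^\phi\pi_p$ on $M'$. Composing $Q$ with the pullback gives a differential operator on $M$, with values in a direct image bundle. If $\alpha$ lies in its kernel, then on $M'$ we have $\alpha=P\beta+f$, where $f$ lies in a fixed finite-dimensional subspace of $\ker(P^*)$. Since $\im(P)\cap\ker(P^*)=0$, both terms are invariant under deck transformations. Averaging $\beta$ gives the decomposition on $M$.
\end{proof}

\subsection{Cohomology}

In the setting of Theorem \ref{thm:main}, all elements of $K$ are closed. The Bott--Chern type space
\[
H^{p+k}_\phi(M)\coloneqq K/dd^\phi(\Lambda^p(M))
\]
therefore maps to de Rham cohomology, and the theorem has the following consequence.

\begin{cor}
The map $H^{p+k}_\phi(M)\to H^{p+k}(M;\C)$ is an isomorphism. Let $E\subseteq\Lambda^{p+k}$ be a $G$-invariant subspace such that $dd^\phi(\Lambda^p(M))\subseteq\Gamma(E)$. Then the classes represented by sections of $E$ correspond to $\cH(E)$.
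\end{cor}

\section{Explicit lemmata for $G_2$, $\Spin(7)$ and $\SU(3)$}\label{s:explicit}

By Theorem \ref{thm:transfer}, finding simpler operators $Q$ is a problem in linear algebra at a single unit covector $\xi$. We solve it for the geometries of \cite{PR,DS}.

\subsection{The exceptional calibrations}

Let $\ph$ and $\psi=\star\ph$ be the $G_2$ forms, and let $\Phi$ be the $\Spin(7)$ form.

\begin{thm}\label{thm:exceptional}
Let $M$ be a compact $G_2$- or $\Spin(7)$-manifold, and let $\phi$ be one of $\ph,\psi,\Phi$, of degree $k$. For $p=0,1$, let $\Pi$ be the orthogonal projection of $\Lambda^{p+k}$ onto $\phi\w\Lambda^p$. Then
\[
\Big\{\alpha\in\Lambda^{p+k}(M):\ d\alpha=0,\ \ d^*\big(\alpha-\tfrac{n-p}k\,\Pi\alpha\big)=0\Big\}=dd^\phi(\Lambda^p(M))\oplus\cH^{p+k}.
\]
For $p\ge2$, every exact $(p+k)$-form is $dd^\phi$-exact.
\end{thm}

The last statement is essentially contained in \cite{CKT,KLS}.

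\begin{proof}
The case $p=0$ follows from Theorem \ref{thm:functions}.

Let $p=1$. The structure group acts irreducibly on $V$, and the stabilizer $H$ of $\xi$ acts irreducibly on $\xi^\perp$. So $|v\w\phi|^2=a|v|^2$ on $V$ and $|v\w\phi'|^2=b|v|^2$ on $\xi^\perp$. Taking traces gives
\[
a=\tfrac{n-k}n|\phi|^2,\qquad b=\tfrac{n-k}{n-1}|\phi'|^2=\tfrac{k}{n-1}\,a .
\]
Choose an orthonormal basis $e_0=\xi,e_1,\dots,e_{n-1}$ and set $\gamma_i=\xi\hk(e_i\w\phi)$. Then $\gamma_0=\phi''$ has squared norm $a$. For $i\geq 1$, the forms $\gamma_i=-e_i\w\phi'$ are mutually orthogonal, of squared norm $b$. They are orthogonal to $\gamma_0$ because $H$ fixes no nonzero vector of $\xi^\perp$. For $\gamma\in\Lambda^k(\xi^\perp)$ we have
\[
\xi\hk\Pi(\xi\w\gamma)=\frac1a\sum_i\langle\gamma,\gamma_i\rangle\gamma_i .
\]
This endomorphism has eigenvalue $\frac k{n-1}$ on $\phi'\w\Lambda^1(\xi^\perp)$, eigenvalue $1$ on $\C\phi''$, and vanishes on the orthogonal complement of these spaces. As $k\ne n-1$, the common kernel of the symbols of our two operators is the space \eqref{eq:image}. Theorem \ref{thm:transfer} now applies.

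For $p\ge2$ we apply the same theorem with $Q_1=d$. We must check that $L_{\phi'}$ maps $\Lambda^p(\xi^\perp)$ onto $\Lambda^{p+k-1}(\xi^\perp)$. Under the wedge pairing, this is equivalent to its injectivity on $\Lambda^{n-p-k}(\xi^\perp)$. In degrees $0$ and $1$, injectivity follows from $b>0$. Degree $2$ occurs only for $\ph$ and $\Phi$. Then $\phi'$ is a symplectic form on $\R^6$ or a $G_2$ form on $\R^7$, and $L_{\phi'}$ is injective on $2$-forms.
\end{proof}

\begin{cor}\label{cor:G2}
On a compact $G_2$-manifold,
\[
\Lambda^3(M)\cap\ker(d)\cap\ker(\pi_{14}d^*)=dd^\ph(\Lambda^0(M))\oplus\cH^3 .
\]
In particular, every exact $3$-form $\alpha$ with $\pi_{14}d^*\alpha=0$ is $dd^\ph$-exact.
\end{cor}

\begin{proof}
The common kernel of the symbols consists of the forms $\xi\w(X\hk\ph)$ with $\xi\hk X\hk\ph=0$. This condition forces $X\in\C\xi$. Now apply Theorem \ref{thm:transfer}.
\end{proof}

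\begin{remark}
Intersecting with $\Lambda^3_1(M)\oplus\Lambda^3_{27}(M)$ gives \eqref{eq:PR}. Corollary \ref{cor:G2} also shows that the hypothesis $\alpha\in\Lambda^3_1(M)\oplus\Lambda^3_{27}(M)$ in \cite[Corollary 5.14]{PR} follows from the other two. The $\SU(3)$ theorem of \cite{PR} is the case of Theorem \ref{thm:transfer} given by the exact symbol sequence noted there. The decomposition of \cite{DS} is the case $E=\Lambda^4_1\oplus\Lambda^4_{35}$, $Q_1=d$: the self-dual part of $\xi\w\gamma$ is a multiple of $\Phi$ exactly when $\gamma\in\C\Phi'$.
\end{remark}

\subsection{Calabi--Yau 6-manifolds}

Let $\Omega^+$ be the real part of the holomorphic volume form. The case $p=0$ is covered by Theorem \ref{thm:functions}.

\begin{thm}\label{thm:CY3}
On a compact $\SU(3)$-manifold,
\[
\big\{\alpha\in\Lambda^4(M):\ d\alpha=0,\ \ \langle d^*\alpha,\Omega^+\rangle=0,\ \ \partial^*\bar\partial^*\alpha^{2,2}=0\big\}=dd^{\Omega^+}(\Lambda^1(M))\oplus\cH^4 .
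\]
Every exact form of degree $5$ or $6$ is $dd^{\Omega^+}$-exact. For $p=1$, no system of operators of order at most one gives an exact symbol sequence.
\end{thm}

\begin{proof}
Write $V=\R\xi\oplus\R\eta\oplus W$, where $\xi+\sqrt{-1}\,\eta$ has type $(1,0)$ and $W\cong\C^2$. Then $\Omega^+=\xi\w\omega_2-\eta\w\omega_3$, where $\omega_2+\sqrt{-1}\,\omega_3$ is a complex volume form on $W$. So $\phi'=\omega_2$.

The elements of $\ker\sigma(d)(\xi)$ in degree $4$ are the forms
\[
\alpha=\xi\w(\gamma_3+\eta\w\gamma_2),\qquad\gamma_j\in\Lambda^j(W).
\]
Since $\omega_2\w\Lambda^1(W)=\Lambda^3(W)$, such a form lies in \eqref{eq:image} exactly when $\gamma_2\in\C\omega_2$. On symbols, the third condition says $\gamma_2^{1,1}=0$ and the second says $\langle\gamma_2,\omega_3\rangle=0$. Together they are equivalent to $\gamma_2\in\C\omega_2$, so Theorem \ref{thm:transfer} applies. For $p\ge2$ we argue as in Theorem \ref{thm:exceptional}, since $L_{\omega_2}$ is injective in degrees $0$ and $1$.

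For the last claim, choose a unitary basis $\zeta_1,\zeta_2,\zeta_3$ of $\Lambda^{1,0}$ in which $\Omega^+$ is a multiple of $\zeta_{123}+\bar\zeta_{123}$. Set $\alpha=\zeta_1\w\bar\zeta_1\w\zeta_2\w\bar\zeta_3$. Let $q(\xi)$ be a symbol of order $0$ or $1$ such that
\[
q(\xi)\big(\xi\w(\xi\hk\Omega^+)\w v\big)=0
\]
for all $v$ and all real, hence all complex, $\xi$. Take $(\xi,v)=(\zeta_2+t\bar\zeta_1,\zeta_1)$ or $(\bar\zeta_3+t\zeta_1,\bar\zeta_1)$. In both cases the form in brackets is $c\alpha+O(t^2)$ with $c\ne0$.

If $q$ has order $0$, setting $t=0$ gives $q\alpha=0$. If it has order $1$, the coefficients of $t$ give $q(\bar\zeta_1)\alpha=q(\zeta_1)\alpha=0$. Either way $q(\xi)\alpha=0$ at the real covector $\xi=(\zeta_1+\bar\zeta_1)/\sqrt2$. At this covector, $\gamma_2$ is a nonzero multiple of $\zeta_2\w\bar\zeta_3$, so $\alpha$ does not lie in \eqref{eq:image}.
\end{proof}

\section{Counterexamples to the global $dd^\phi$ lemma}\label{s:counter}

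The following lemma rules out all differential operators $Q$, not only those in $\A$.

\begin{lem}\label{lem:obstruction}
Let $\phi$ be a parallel $k$-form on a compact oriented manifold $M$, and let $q=p+k\le n$. Assume that $L_{\phi'}$ is injective on $\Lambda^{n-q}(\xi^\perp)$ for a dense set of unit covectors $\xi$.
\begin{enumerate}[1.]
\item A differential operator $Q$ which vanishes on $dd^\phi(\Lambda^p(M))$ vanishes on all exact $q$-forms.
\item The codimension of $dd^\phi(\Lambda^p(M))$ in the space of exact $q$-forms is at least
\[
\dim\{d\beta:\ \beta\in\Lambda^{n-q}(M),\ dd^\phi\beta=0\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
1. By duality, $L_{\phi'}$ maps $\Lambda^p(\xi^\perp)$ onto $\Lambda^{q-1}(\xi^\perp)$ for these $\xi$. So the images of $\sigma(d)(\xi)$ and $\sigma(d^\phi)(\xi)$ together span $\Lambda^{q-1}$. The operator $Q'=Qd$ satisfies $Q'd=0$ and $Q'd^\phi=0$. If it were nonzero, its principal symbol would vanish on a dense set, which is absurd.

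2. If $d^\phi\gamma$ has top degree, then $d^\phi\gamma=\pm\phi\w d^*\gamma$ by \eqref{eq:dphi}. Its integral vanishes because $\star\phi$ is closed. Since $d$ and $d^\phi$ are derivations, it follows that
\[
\int_Mdd^\phi\eta\w\beta=\pm\int_M\eta\w dd^\phi\beta .
\]
So if $dd^\phi\beta=0$, the functional $\alpha\mapsto\int_M\alpha\w\beta$ vanishes on $dd^\phi(\Lambda^p(M))$. It vanishes on all exact $q$-forms only if $d\beta=0$.
\end{proof}

If $X$ is a Killing field, the skew-symmetry of $\nabla X$ gives $d^\phi X=(-1)^k\mathcal L_X\phi$. On a compact manifold Killing fields preserve harmonic forms, so
\begin{equation}\label{eq:killing}
d^\phi X=0 .
\end{equation}
Moreover $dX\neq0$ unless $X$ is parallel.

\subsection{Holonomy of type II}

\begin{example}\label{ex:rankone}
Let $M$ be $\mathbb{HP}^m$, $m\geq2$, with $\phi=\omega_1^2+\omega_2^2+\omega_3^2$, or $\mathbb{OP}^2$ with its parallel $8$-form. Take $q=n-1$. We check that $v\w\phi'\ne0$ for all nonzero $v\in\xi^\perp$.

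In the first case $\xi^\perp=\R^3\oplus\mathbb H^{m-1}$ and
\[
\phi'=c\,\eta_1\w\eta_2\w\eta_3+2\sum_a\eta_a\w\omega_a'' ,
\]
where $\eta_a=\xi\hk\omega_a$ and $\omega''_a$ is the restriction of $\omega_a$ to $\mathbb H^{m-1}$. Let $v=v_1+v_2$ satisfy $v\w\phi'=0$. The component of bidegree $(2,2)$ gives $v_1\w\eta_a=0$ for all $a$, so $v_1=0$. The component of bidegree $(1,3)$ gives $v_2\w\omega_a''=0$, so $v_2=0$.

In the second case $\xi^\perp=\R^7\oplus\R^8$ under the stabilizer $\Spin(7)$, and $\R\xi\oplus\R^7$ is the octonionic line through $\xi$. The linear factors of the nonzero $7$-form $\phi'$ form an invariant subspace of dimension at most $7$. If it were nonzero, $\phi'$ would be a multiple of the volume form of $\R^7$, and by transitivity $\xi\hk\phi$ would be decomposable for every $\xi$. But then, for unit $\xi_1,\xi_2$ in orthogonal octonionic lines, $(\xi_1+\xi_2)\hk\phi$ would be a sum of two decomposable $7$-forms with independent factors. Such a sum is not decomposable.

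Both spaces have non-parallel Killing fields. By \eqref{eq:killing} and Lemma \ref{lem:obstruction}, there are exact $(n-1)$-forms which are not $dd^\phi$-exact, although they satisfy every linear differential condition satisfied by $\im(dd^\phi)$. So \eqref{eq:H} fails for every $Q$, and the space $F$ in Corollary \ref{cor:all} cannot be reduced to the harmonic forms.
\end{example}

\subsection{A symmetric space of rank two}

\begin{example}\label{ex:SU3}
Let $M$ be the group $\SU(3)$, with a bi-invariant metric and the parallel form $\phi(X,Y,Z)=\langle[X,Y],Z\rangle$. Take $p=3$, so that $q=6$ and $n-q=2$. For regular $\xi$, the 2-form $\phi'$ has rank $6$ on the $7$-dimensional space $\xi^\perp$. Hence $L_{\phi'}$ is injective on $2$-forms.

Let $g_{ij}$ be the matrix entries and let $\theta=g^{-1}dg$, so that $d\theta=-\theta\w\theta$. Set $\gamma=\theta_{21}\w\theta_{31}$. Every left-invariant $1$-form $\mu$ satisfies $\mu\hk\phi=-d\mu$, and $d^\phi\mu=0$ by \eqref{eq:killing}. In particular $d^\phi\gamma=0$. From $dg_{11}=\sum_ig_{1i}\theta_{i1}$ we get
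\[
d^\phi g_{11}=-\sum_ig_{1i}\,d\theta_{i1}=\sum_{i,j}g_{1i}\,\theta_{ij}\w\theta_{j1}.
\]
Each nonzero term contains $\theta_{21}$ or $\theta_{31}$, so $d^\phi g_{11}\w\gamma=0$. Thus $\beta_l\coloneqq g_{11}^l\gamma$ satisfies $d^\phi\beta_l=0$ for all $l\ge0$.

On the other hand, $d\gamma=(2\theta_{11}-\theta_{22}-\theta_{33})\w\gamma=3\,\theta_{11}\w\gamma$. Hence
\[
d\beta_l=(l+3)\,g_{11}^l\,\theta_{11}\w\gamma ,
\]
and these forms are linearly independent. By Lemma \ref{lem:obstruction}, $\ker(Q)/dd^\phi(\Lambda^3(M))$ is infinite-dimensional for every $Q$ vanishing on the image. So the restriction on the rank in Corollary \ref{cor:all}(i) cannot be dropped.
\end{example}

\subsection{Flat tori}

\begin{example}\label{ex:torus}
Let $M=T^3\times T^3$ and $\phi=dx^{123}+dx^{456}$. This form is isotropic, so Theorem \ref{thm:functions} applies to it. Take $p=2$, so that $n-q=1$. For generic $\xi$ the 2-form $\phi'$ has rank $4$, so $L_{\phi'}$ is injective on $1$-forms. If $\beta$ is a $1$-form pulled back from the first factor, then so is the $4$-form $dd^\phi\beta$, which therefore vanishes. By Lemma \ref{lem:obstruction}, $\ker(Q)/dd^\phi(\Lambda^2(M))$ is infinite-dimensional for every $Q$ vanishing on the image. So constant rank cannot be dropped from Theorem \ref{thm:main}.

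Finally, let $M=T^2$, $\phi=dx$ and $p=0$. The forms $\beta=u(y)\,dx$ satisfy $d^\phi\beta=0$, and the same conclusion follows. So nondegeneracy cannot be dropped from Theorem \ref{thm:functions}.
\end{example}

\end{document}
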